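\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local symmetry and eigenvalue clusters of geodesic spheres]
{Local symmetry of Riemannian manifolds and the eigenvalue clusters of
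geodesic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in an arbitrary Riemannian manifold, the Laplace spectra of small
geodesic spheres about a point determine the norm of the divergence-free part
of $\nabla R$ at that point, and that the remaining part of $\nabla R$ is
inaudible. This extends a theorem of Arias-Marco and Schueth on harmonic spaces.
We deduce that the spectra of small geodesic spheres detect local symmetry among
all Riemannian manifolds, and that they characterize each irreducible symmetric
space up to local isometry. The proofs use the eigenvalue clusters of the spheres
and the poles of their Taylor coefficients, viewed as rational functions of the
index of the cluster. For models of rank one we also prove rigidity from a single
center and from a single radius. In particular, the geodesic spheres in
Szab\'o's pairs of harmonic spaces are not isospectral for any radius.
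\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
Two closed Riemannian manifolds are called \emph{isospectral} if their Laplace
operators on functions have the same eigenvalues with the same multiplicities.
Each point $p$ of a Riemannian manifold~$M$ gives rise to a whole family of
spectra, those of the geodesic spheres $S_r(p)$, and one may ask what this
family knows about~$M$. The question goes back to the work of Gray and
Vanhecke~\cite{GV} on volumes and of Chen and Vanhecke~\cite{CV} on the geometry
of geodesic spheres. In \cite[Theorem~6.18]{CV}, certain model spaces are
characterized by these spectra among manifolds with adapted holonomy.

A manifold is \emph{harmonic} if its volume density in normal coordinates
depends only on the distance from the center. Harmonic spaces are
Einstein~\cite{Be}. They include the flat and the rank one symmetric spaces, and
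also the nonsymmetric spaces of Damek and Ricci~\cite{DR}. Arias-Marco and
Schueth~\cite{AS} proved the following theorem: If $M_1$ and $M_2$ are harmonic
and $S_r(p_1)\subset M_1$ is isospectral to $S_r(p_2)\subset M_2$ for all
small~$r$, then $|\nabla R|^2_{p_1}=|\nabla R|^2_{p_2}$. Consequently, the
spectra of small geodesic spheres decide whether a harmonic space is locally
symmetric. Their proof expands the heat invariants $a_0$ and $a_2$ in powers
of~$r$ and depends throughout on the curvature identities of harmonic spaces.
To our knowledge, it is the strongest result of this kind so far.

In this paper we remove the assumption of harmonicity. All manifolds are smooth,
connected, and of dimension $n\ge3$. (For surfaces, the lengths of small circles
already give the Gauss curvature.) We write
$$(M_1,p_1)\sim(M_2,p_2)$$
if $S_r(p_1)$ and $S_r(p_2)$ are isospectral for all $r$ in some sequence
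tending to zero. A quantity attached to $(M,p)$ is called \emph{audible} if it
is preserved by this relation. Let $\cD$ be the space of tensors on $T_pM$ with
the algebraic symmetries of $\nabla R$. For $T\in\cD$ let
$\delta T=\sum_iT(e_i;e_i,\,\cdot\,,\,\cdot\,,\,\cdot\,)$, and let $T^\circ$ be
the orthogonal projection of $T$ to $\ker\delta$. Thus
$(\nabla R)^\circ=\nabla R$ exactly at those points where $R$ is
divergence-free.

\begin{maintheorem}
\label{thm:main}
{\rm(i)} Let $M_1$ and $M_2$ be Riemannian manifolds with
$(M_1,p_1)\sim(M_2,p_2)$. Then
$$|(\nabla R)^\circ|^2_{p_1}=|(\nabla R)^\circ|^2_{p_2}.$$
In particular, $|\nabla R|^2_{p_1}=|\nabla R|^2_{p_2}$ if $R$ is
divergence-free at both points, for example if $M_1$ and $M_2$ are Einstein.

{\rm(ii)} Let $(M,g)$ be a Riemannian manifold, $p\in M$, and let $T\in\cD$
satisfy $T^\circ=(\nabla R)^\circ_p$. Then there is a metric near~$p$ whose
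curvature tensor has covariant derivative $T$ at~$p$, and whose small geodesic
spheres about~$p$ are isometric to those of~$g$ of the same radius.
\end{maintheorem}

Part~(ii) shows that the projection in~(i) cannot be omitted. In spite of this,
local symmetry can be heard if one listens at every point.

\begin{theorem}
\label{thm:sym}
Let $M_0$ be a symmetric space, $o\in M_0$, and let $M$ be a Riemannian
manifold with $(M,p)\sim(M_0,o)$ for each $p\in M$. Then $M$ is locally
symmetric. If $M_0$ is flat or irreducible, then $M$ is locally isometric
to~$M_0$.
\end{theorem}

Thus Corollary~1.2 of~\cite{AS} holds for all Riemannian manifolds, and the
two-point homogeneous spaces are characterized without any assumption on the
holonomy. By Theorem~\ref{thm:main}(ii), a single center does not suffice in
general. It does suffice in the following situation.

\begin{theorem}
\label{thm:point}
Let $M_0$ be a symmetric space which is flat or of rank one. If $M$ is Einstein
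and $(M,p)\sim(M_0,o)$ for one point $p\in M$, then $M$ is locally isometric
to~$M_0$.
\end{theorem}

In the harmonic setting we can also pass to a single radius, which need not be
small.

\begin{theorem}
\label{thm:radius}
Let $M_0$ be $\mathbb CH^m$, $\mathbb HH^m$ $(m\ge2)$, or $\mathbb OH^2$, with
sectional curvature in $[-4,-1]$. Let $n=\dim M_0$, and let $d=1,3,7$,
respectively. Let $M$ be an $n$-dimensional harmonic space with the same volume
density function as~$M_0$, let $p\in M$, and let $r>0$ be less than the
injectivity radius at~$p$. Assume that
\begin{equation}
\label{eq:range}
3(d+2)\tanh^2r\le n+3,
\end{equation}
which is automatic if $m\ge3$. If the first $n(n+3)/2$ eigenvalues of $S_r(p)$,
counting zero, agree with those of $S_r(o)\subset M_0$, then $M$ is locally
isometric to~$M_0$.
\end{theorem}

Szab\'o \cite{Sz01},~\cite{Sz05} asserted that the geodesic spheres of
$\mathbb HH^m$, $m\ge3$, are isospectral to those of the nonsymmetric
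Damek-Ricci spaces with the same volume density. F\"urstenau~\cite{Fu} found a
gap in the argument, and the theorem of~\cite{AS} refutes the assertion. That
theorem comes from an expansion at $r=0$ and gives no information about a
prescribed radius. Theorem~\ref{thm:radius} shows that these spheres are not
isospectral for \emph{any} radius. Szab\'o~\cite{Sz10} objected to the use of
the Lichnerowicz identity in~\cite{AS}; this identity plays no role here.

Two questions are left open. We do not know whether the last statement of
Theorem~\ref{thm:sym} holds for all reducible symmetric spaces. Nor do we know
whether Theorem~\ref{thm:radius} holds without the assumption on the volume
density or, for $\mathbb HH^2$ and $\mathbb OH^2$, without~\eqref{eq:range}.

Our method is to regard $S_r(p)$, after rescaling, as a perturbation of the round
sphere. Its eigenvalues then form clusters, indexed by the degree~$k$ of
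spherical harmonics; the study of such clusters originates with
Weinstein~\cite{We}. The coefficient of $r^6$ in the mean of the $k$-th cluster
is a complicated curvature expression, and we never compute it. For large~$k$ it
is a rational function of $\nu=k+\frac{n-2}2$. We show that the only terms
which can have poles at half-integers are those quadratic in $\nabla R$, and we
read off $|(\nabla R)^\circ|^2$ from the behavior at $\nu=\frac12$ and
$\nu=\frac32$.

Section~\ref{sec:prelim} collects facts about operators on the round sphere and
about~$\nabla R$. In Section~\ref{sec:clusters} we study the radial expansion of
the clusters, and in Section~\ref{sec:proof} we prove the Main Theorem.
Section~\ref{sec:sym} contains the proof of Theorem~\ref{thm:sym}, and
Section~\ref{sec:rankone} those of Theorems \ref{thm:point}
and~\ref{thm:radius}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Operators on the round sphere}\

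\noindent
Let $\Sigma\subset\R^n$ be the unit sphere, with metric $g_0$, Laplace operator
$\Delta\ge0$, and coordinate functions $u_1,\dots,u_n$. Integrals and
$L^2$-norms refer to the invariant probability measure. We identify symmetric
$2$-tensors at $u\in\Sigma$ with symmetric $n\times n$ matrices
annihilating~$u$. Let $\cH_k$ be the space of spherical harmonics of degree~$k$,
let $N_k$ be its dimension, and let $P_k$ be the orthogonal projection onto it.
The corresponding eigenvalue is $\lambda_k=k(k+n-2)$. For negative~$k$ we keep
this formula and put $\cH_k=0$. With
$$\nu=\nu_k:=k+\tfrac{n-2}2$$
we have
\begin{equation}
\label{eq:gaps}
\lambda_k=\nu^2-\tfrac{(n-2)^2}4,\qquad \lambda_{k+j}-\lambda_k=j(2\nu+j).
\end{equation}
For an operator $A$ we write $\tr_kA:=\Tr(P_kAP_k)/N_k$. Principal symbols are
normalized so that $\Delta$ has symbol $|\xi|^2$.

\begin{lemma}
\label{lem:avg}
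If $A$ is a differential operator on $\Sigma$ of order at most $2j+1$, then
$\tr_kA$ is given, for all $k\ge0$, by a polynomial in $\lambda_k$ of degree at
most~$j$. If the order is at most~$2j$, the coefficient of $\lambda_k^j$ is the
mean value of the symbol of order $2j$ over the unit tangent bundle.
\end{lemma}

\begin{proof}
Averaging $A$ over $O(n)$ does not change $\tr_kA$, and it averages the symbol.
Every invariant differential operator on $\Sigma$ is a polynomial
in~$\Delta$ \cite[Chapter~II]{He2}.
\end{proof}

Let $K$ be an algebraic curvature tensor on~$\R^n$. Our sign is such that
$K(u,X,u,X)$ is the sectional curvature for orthonormal $u,X$. Define a
self-adjoint operator $\mathring K$ on symmetric matrices by
$(\mathring KB)_{ij}=\sum_{a,b}K_{aibj}B_{ab}$. The Jacobi operator is
$K_u=\mathring K(u\otimes u)$. Put
$$q(K)f:=-\Div(K_u\nabla f),\qquad f\in C^\infty(\Sigma).$$
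Its symbol is $K(u,\xi,u,\xi)$. In terms of the rotation fields
$L_{ab}=u_a\partial_b-u_b\partial_a$ we have
\begin{equation}
\label{eq:q}
\int q(K)f\cdot f=\sum_{a<b,\,c<d}K_{abcd}\int L_{ab}f\cdot L_{cd}f .
\end{equation}
Hence $q(K)$ is a quadratic expression in the $L_{ab}$ and preserves
each~$\cH_k$. It vanishes on~$\cH_0$, and on $\cH_1\cong\R^n$ it is the Ricci
operator of~$K$. If the latter is $c\Id$, then the product rule gives
$q(K)(u_au_b)=2cu_au_b-2(K_u)_{ab}$. Identifying $\cH_2$ with the trace-free
symmetric matrices, we get in this case
\begin{equation}
\label{eq:qH2}
q(K)=2(c-\mathring K)\quad\text{on }\cH_2 .
\end{equation}
If $c=0$, then the tensor field $K_u$ on $\Sigma$ is trace-free. It is also
divergence-free, because $q(K)u_a=0$ and $\Hess u_a=-u_ag_0$.

\subsection{Geodesic spheres in normal coordinates}\

\noindent
Identify $T_pM$ with $\R^n$, and let $g_r$ be $r^{-2}$ times the pullback of the
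metric of $M$ by $\Sigma\ni u\mapsto\exp_p(ru)$. For $T\in\cD$ define a tensor
field on $\Sigma$ by
$$h_T(X,X)=T(u;u,X,u,X).$$
The map $T\mapsto h_T$ is injective by polarization (see \cite[Chapter~2]{Be}).
The classical expansion of the metric in normal coordinates reads
\begin{equation}
\label{eq:gr}
g_r=g_0+r^2h_2+r^3h_3+O(r^4),\qquad h_2=-\tfrac13R_u,\quad
h_3=-\tfrac16h_{\nabla R}.
\end{equation}

Let $\cY$ be the space of vector fields $Y$ on $\R^n$ with homogeneous quadratic
components and $\<Y(x),x\>=0$. We write $\Fl^Y_s$ for the flow of a vector
field~$Y$ on~$\Sigma$.

\begin{lemma}
\label{lem:twist}
Let $g$ be given in normal coordinates about $p=0$, and let $Y\in\cY$. Put
$JX=X+\<X,x\>Y(x)$ and $\hat g(X,X')=g(JX,JX')$. Then the small geodesic spheres
about~$0$ of $\hat g$ and of $g$ are isometric, radius by radius, and at~$0$ we
have
$$h_{\hat\nabla\hat R}=h_{\nabla R}+2\cL_Yg_0 .$$
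\end{lemma}

\begin{proof}
The endomorphism $J$ is unipotent, so $\hat g$ is a smooth metric. Let $s=|x|$.
Since $ds\circ J=ds$, the $\hat g$-gradient of $s$ is the unit vector field
$J^{-1}\partial_s=\partial_s-sY(x)$. Its integral curves
$s\mapsto s\Fl^Y_{-s^3/3}(u)$ are therefore the unit speed $\hat g$-geodesics
issuing from~$0$. On vectors tangent to the spheres $\{s=r\}$ the two metrics
agree. Hence $\hat g_r=(\Fl^Y_{-r^3/3})^*g_r$, and the last formula follows
from~\eqref{eq:gr}.
\end{proof}

\subsection{The components of $\nabla R$}\
\label{sub:comp}

\noindent
As an $O(n)$-module, $\cD$ is the sum of four pairwise inequivalent irreducible
modules with Young diagrams $(3,2)$, $(3)$, $(2,1)$, $(1)$; see~\cite{St}. The
first one is the space $\cD_W$ of totally trace-free tensors, and it is absent
for $n=3$. We describe the others explicitly.

For a harmonic cubic polynomial $f\in\cH_3$, let $T_f(z;\,\cdot\,)$ be the
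Kulkarni-Nomizu product of $\partial^3f(z,\,\cdot\,,\,\cdot\,)$ with the
euclidean metric. Then $T_f\in\cD$, its Ricci contraction is
$(n-2)\partial^3f$, and for $X\perp u$ we have
$h_{T_f}(X,X)=\partial^3f(u,u,u)|X|^2+\partial^3f(u,X,X)$. By homogeneity,
\begin{equation}
\label{eq:Tf}
h_{T_f}=9fg_0+\Hess f=9fg_0+\tfrac12\cL_{\nabla f}g_0 .
\end{equation}
The tensors $T_f$ form the summand $\cD_S$ of type~$(3)$.

By Lemma~\ref{lem:twist}, applied to the flat metric, each $Y\in\cY$ determines
$T_Y\in\cD$ with $h_{T_Y}=\cL_Yg_0$. The map $Y\mapsto T_Y$ is injective because
Killing fields of $\Sigma$ are linear. Since $\cY$ is of type $(2,1)\oplus(1)$,
its image $\cD_Y$ is the sum of the remaining two summands. So we have an
orthogonal decomposition
\begin{equation}
\label{eq:dec}
\cD=\cD_W\oplus\cD_S\oplus\cD_Y,\qquad\text{and}\qquad
\ker\delta=\cD_W\oplus\cD_S .
\end{equation}
To see the second equation, note that by the second Bianchi identity,
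$\delta T=0$ if and only if the Ricci contraction of $T$ is a symmetric
$3$-tensor. Its two traces are in the ratio $2:1$, so it is then trace-free and
equals the Ricci contraction of some~$T_f$. In that case $T-T_f\in\cD_W$.

\section{Radial expansions of the eigenvalue clusters}
\label{sec:clusters}

\noindent
Let $\vartheta_r$ be the volume density of $g_r$ with respect to~$g_0$. The
operator $A_r=\vartheta_r^{1/2}\Delta_{g_r}\vartheta_r^{-1/2}$ is self-adjoint on
$L^2(\Sigma)$, and its eigenvalues are $r^2$ times those of $S_r(p)$.
Explicitly,
$$A_rf=-\Div(g_r^{-1}\nabla f)
+\vartheta_r^{-1/2}\Div\bigl(g_r^{-1}\nabla\vartheta_r^{1/2}\bigr)f .$$
It has a Taylor expansion $A_r\sim\Delta+\sum_{j\ge2}r^jV_j$ with symmetric
differential operators $V_j$ of order at most two. Here $V_2=V(h_2)$ and
$V_3=V(h_3)$, where
\begin{equation}
\label{eq:V}
V(h)f=\Div(h\nabla f)-\tfrac14(\Delta\Tr h)f .
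\end{equation}
Let $\Ric_0$ be the trace-free Ricci tensor at $p$, and let
$\psi(u)=\Ric_0(u,u)$, so that $\psi\in\cH_2$. Then
\begin{equation}
\label{eq:V2}
V_2=\tfrac13q(R)+\tfrac n6\psi,\qquad
V_2\cH_k\subset\cH_{k-2}\oplus\cH_k\oplus\cH_{k+2}.
\end{equation}

Fix $k$. Exactly $N_k$ eigenvalues of $A_r$ tend to $\lambda_k$ as $r\to0$. They
form the \emph{$k$-th cluster} and occupy fixed positions in the ordered
spectrum. We use the standard perturbation theory of an isolated group of
eigenvalues \cite[Chapters II and~VII]{Ka}. It applies because $A_r-\Delta$ has
norm $O(r^2)$ as an operator from the Sobolev space $H^2$ to~$L^2$.

First, the members of the cluster are $\lambda_k+r^2\mu+O(r^3)$, where $\mu$ runs
through the eigenvalues of
$$Q_k:=P_kV_2P_k\ \text{ on }\cH_k .$$
So \emph{the spectrum of each $Q_k$ is audible}.

Second, let $\Gamma=\sum_{l\ne k}P_l/(\lambda_k-\lambda_l)$ and $U=A_r-\Delta$.
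The mean of the cluster is
$$\lambda_k+\tr_k\bigl(U+U\Gamma U+U\Gamma U\Gamma U-U\Gamma^2UP_kU\bigr)
+O(r^8).$$
Its coefficient of $r^6$, which is audible, is
\begin{equation}
\label{eq:t}
t(k)=\tr_k\bigl(V_6+2V_4\Gamma V_2+V_2\Gamma V_2\Gamma V_2
-V_2\Gamma^2V_2P_kV_2\bigr)+E_{h_3}(k).
\end{equation}
Here, for any symmetric $2$-tensor $h$, and with $\|\cdot\|$ denoting the
Hilbert-Schmidt norm,
\begin{equation}
\label{eq:E}
E_h(k):=\tr_k\bigl(V(h)\Gamma V(h)\bigr)
=\frac1{N_k}\sum_{l\ge0,\ l\ne k}\frac{\|P_lV(h)P_k\|^2}{\lambda_k-\lambda_l}.
\end{equation}
All of this is valid for any smooth family of metrics
$g_0-\frac{r^2}3R_u+r^3h_3+O(r^4)$, with arbitrary~$h_3$. So is the following
proposition, which disposes of the terms that we do not wish to compute.

\begin{proposition}
\label{prop:poles}
There is a rational function $F$, with no poles outside $\{0,\pm1\}$, such that
$t(k)=F(\nu_k)+E_{h_3}(k)$ for all $k\ge0$ with $\nu_k\ne1$.
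\end{proposition}

\begin{proof}
By \eqref{eq:gaps}, the differences of the three numbers
$\lambda_{k-2},\lambda_k,\lambda_{k+2}$ are $4(\nu-1)$, $4(\nu+1)$, and $8\nu$.
Let $B$ be one of the operators $P_k$, $\Gamma$, $\Gamma^2$. By \eqref{eq:V2}
and Lagrange interpolation at these three numbers,
$$BV_2P_k=p_B(\Delta)V_2P_k,\qquad P_kV_2B=P_kV_2\,p_B(\Delta).$$
Here $p_B$ is a quadratic polynomial whose coefficients are rational functions
of~$\nu$ with no poles outside $\{0,\pm1\}$. For $k<2$ the node $\lambda_{k-2}$
is superfluous but harmless. Hence the first term of \eqref{eq:t} equals
$$\tr_k\bigl(V_6+2V_4\,p_\Gamma(\Delta)V_2
+V_2\,p_\Gamma(\Delta)V_2\,p_\Gamma(\Delta)V_2
-V_2\,p_{\Gamma^2}(\Delta)V_2\,p_{P_k}(\Delta)V_2\bigr).$$
This is a linear combination, with such rational coefficients, of terms
$\tr_kA$, where the $A$ are differential operators independent of~$k$. By
Lemma~\ref{lem:avg}, each $\tr_kA$ is a polynomial in~$\nu$.
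\end{proof}

It remains to compute $E_h$ for the two kinds of tensors arising from
$\ker\delta$. We abbreviate
$$\pi_k:=\lambda_k(\lambda_k-n+1).$$
Up to a factor, this is the only polynomial in $\lambda_k$ of degree at most two
which vanishes for $k=0$ and $k=1$.

\begin{lemma}
\label{lem:TT}
Let $n\ge4$ and $\tau=h_T$ with $T\in\cD_W$. Then for all $k\ge0$,
$$E_\tau(k)=-\frac{2\|\tau\|^2}{n-1}\cdot\frac{\pi_k}{4\nu^2-1}.$$
\end{lemma}

\begin{proof}
Each $T^a:=T(e_a;\,\cdot\,)$ is a Ricci-flat algebraic curvature tensor, and
$\tau=\sum_au_aT^a_u$. Therefore $\Tr\tau=0$ and
$\Div\tau=\sum_aT^a_u(\nabla u_a)=0$, the last sum being a trace of~$T$. By
\eqref{eq:V},
$$V:=V(\tau)=\<\tau,\Hess(\,\cdot\,)\>=-\sum_au_a\,q(T^a).$$
So $V$ annihilates $\cH_0\oplus\cH_1$ and maps $\cH_k$ into
$\cH_{k-1}\oplus\cH_{k+1}$. Put $w_\pm=\|P_{k\pm1}VP_k\|^2/N_k$. Then
$$w_++w_-=\tr_k(V^2),\qquad
(2\nu+1)w_+-(2\nu-1)w_-=\tr_k(V[\Delta,V]).$$
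The operators on the right have order at most $4$ and~$5$, and both traces
vanish for $k=0,1$. By Lemma~\ref{lem:avg} they equal $a\pi_k$ and $b\pi_k$ for
constants $a,b$, where $a$ is the mean value of $\tau(\xi,\xi)^2$. Since $\tau$
is trace-free,
$$a=\frac{2\|\tau\|^2}{(n-1)(n+1)}.$$
For $k=2$ we have $w_-=0$, because $V$ is symmetric and annihilates~$\cH_1$.
Hence $b=(2\nu_2+1)a=(n+3)a$. Solving the two equations gives
$$w_+=a\pi_k\frac{k+n}{2\nu},\qquad w_-=a\pi_k\frac{k-2}{2\nu},$$
and thus
$$E_\tau(k)=\frac{w_-}{2\nu-1}-\frac{w_+}{2\nu+1}
=-\frac{(n+1)a\pi_k}{4\nu^2-1}.\qedhere$$
\end{proof}

\begin{lemma}
\label{lem:conf}
There is a rational function $e$, depending only on $n$, such that
$E_{\phi g_0}(k)=\|\phi\|^2e(\nu_k)$ for all $\phi\in\cH_3$ and all large~$k$.
Moreover{\rm:}
\begin{itemize}
\item[(i)] If $n\notin\{3,5\}$, then $e$ has a simple pole at $\nu=\frac32$.
\item[(ii)] If $n\in\{3,5\}$, then $e$ is regular at $\frac32$. For the integer
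$k_*=\frac{5-n}2$, which has $\nu_{k_*}=\frac32$, we have
$\|\phi\|^2e(\tfrac32)-E_{\phi g_0}(k_*)=\gamma_n\|\phi\|^2$ with a constant
$\gamma_n\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in\cH_k$ and $f'\in\cH_l$, integration by parts gives
$\int\phi\<\nabla f,\nabla f'\>
=\frac12(\lambda_k+\lambda_l-\lambda_3)\int\phi ff'$. So \eqref{eq:V} yields
$$P_{k+j}V(\phi g_0)P_k=-\tfrac12c_j\,P_{k+j}\phi P_k,\qquad
c_j:=\lambda_k+\lambda_{k+j}+\tfrac{n-3}2\lambda_3 .$$
Only $j=\pm1,\pm3$ occur. Let $Z_k$ be the Gegenbauer polynomial with
$Z_k(1)=1$, so that $P_k$ has kernel $N_kZ_k(\<u,u'\>)$. Then
$$\frac{\|P_{k+j}\phi P_k\|^2}{N_k}
=N_{k+j}\iint\phi(u)\phi(u')\,(Z_kZ_{k+j})(\<u,u'\>)=b_j\|\phi\|^2,$$
where $b_j=N_{k+j}\int Z_3Z_kZ_{k+j}$ is the coefficient of $Z_{k+j}$ in
$Z_3Z_k$. These coefficients are obtained from
$$Z_3(s)=\frac{(n+2)s^3-3s}{n-1},\qquad
sZ_k=\frac{k+n-2}{2\nu_k}Z_{k+1}+\frac k{2\nu_k}Z_{k-1}.$$
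Thus, for large $k$, each $b_j$ is a rational function of $\nu$ with poles only
at integers. If $n$ is odd, then no $\nu_l$ vanishes, so these rational
expressions are valid for all $k\ge0$. They vanish when $k+j<0$, since the
coefficient of $Z_{-1}$ in $sZ_0$ is zero.

By \eqref{eq:E} we can take $e=e_1+e_{-1}+e_3+e_{-3}$ with
$$e_j=-\frac{c_j^2\,b_j}{4j(2\nu+j)}.$$
The terms with $j\ne-3$ are regular at $\nu=\frac32$. The last one is
$$e_{-3}=\frac{(n+2)\,c_{-3}^2}{96(n-1)}\cdot
\frac{k(k-1)(k-2)}{(2k+n-5)\,\nu(\nu-1)(\nu-2)}.$$
At $\nu=\frac32$, that is, at $k=\frac{5-n}2$, we have
$c_{-3}=(n-2)(n+1)\ne0$. If $n\notin\{3,5\}$, the factor $k(k-1)(k-2)$ does not
vanish there, which proves~(i). If $n\in\{3,5\}$, it has a simple zero there,
and so $\gamma_n:=e_{-3}(\frac32)$ is finite and nonzero. On the other hand,
$k_*-3<0$, so the sum \eqref{eq:E} for $E_{\phi g_0}(k_*)$ has no term with
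$j=-3$. It equals $\|\phi\|^2(e_1+e_{-1}+e_3)(\frac32)$. This proves~(ii).
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\noindent
We prove slightly more than is stated in Theorem~\ref{thm:main}(i).

\begin{proposition}
\label{prop:two}
The norms of the components of $\nabla R|_p$ in $\cD_W$ and in $\cD_S$ are both
audible.
\end{proposition}

\begin{proof}
Write $\nabla R|_p=T+T_f+T_Y$ according to \eqref{eq:dec}. By \eqref{eq:gr} and
\eqref{eq:Tf},
$$h_3=\tau+\phi g_0+\cL_Zg_0,\qquad\tau=-\tfrac16h_T,\quad\phi=-\tfrac32f,$$
for some vector field $Z$ on~$\Sigma$. By Schur's lemma, $\|\tau\|^2$ and
$\|\phi\|^2$ are positive multiples of $|T|^2$ and $|T_f|^2$, with factors
depending only on~$n$. So it suffices to show that $\|\tau\|$ and $\|\phi\|$ are
audible.

Replace $g_r$ by its pullback under $\Fl^Z_{-r^3}$. This changes neither the
spectra nor~$h_2$, and it replaces $h_3$ by $\tau+\phi g_0$. For fixed~$k$, the
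mixed term in $E_{\tau+\phi g_0}(k)$ is an $O(n)$-invariant bilinear form on
$\cD_W\times\cD_S$, and hence zero. Proposition~\ref{prop:poles} now gives
$$t(k)=F(\nu_k)+E_\tau(k)+E_{\phi g_0}(k)\qquad(k\ge0,\ \nu_k\ne1).$$
By Lemmas \ref{lem:TT} and~\ref{lem:conf}, we have $t(k)=\hat t(\nu_k)$ for
large~$k$, where
$$\hat t(\nu)=F(\nu)-\frac{2\|\tau\|^2}{n-1}\cdot
\frac{\lambda(\lambda-n+1)}{4\nu^2-1}+\|\phi\|^2e(\nu),\qquad
\lambda=\nu^2-\tfrac{(n-2)^2}4 .$$
(If $n=3$, then $\tau=0$.) A rational function is determined by infinitely many
of its values, so $\hat t$ is audible.

The first two terms of $\hat t$ are regular at $\nu=\frac32$. If
$n\notin\{3,5\}$, then the residue of $\hat t$ at $\frac32$ is a nonzero multiple
of $\|\phi\|^2$, the factor depending only on~$n$. If $n\in\{3,5\}$, then
$\hat t(\frac32)-t(k_*)=\gamma_n\|\phi\|^2$. In both cases $\|\phi\|$ is audible,
and therefore so is the function $\hat t-\|\phi\|^2e$.

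Finally, let $n\ge4$. At $\nu=\frac12$ the function $F$ is regular, and
$\lambda=-\frac14(n-1)(n-3)$ is negative. So the residue of
$\hat t-\|\phi\|^2e$ at $\frac12$ is a nonzero multiple of $\|\tau\|^2$, again
with a factor depending only on~$n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem~\ref{thm:main}]
Isospectral manifolds have the same dimension, so part~(i) follows from
Proposition~\ref{prop:two} and~\eqref{eq:dec}. For Einstein manifolds, $R$ is
divergence-free by the second Bianchi identity. In part~(ii) we have
$T-\nabla R|_p\in\cD_Y$, say $T-\nabla R|_p=2T_Y$. The metric $\hat g$ of
Lemma~\ref{lem:twist} then has the required properties.
\end{proof}

\begin{remark}
For flat $g$ and $Y\ne0$, Lemma~\ref{lem:twist} produces a polynomial metric
on~$\R^n$ with $\nabla R\ne0$ at the origin, for which every $S_r(0)$ is a round
sphere of radius~$r$. So the theorem of~\cite{AS} becomes false if harmonicity is
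simply omitted, and Theorem~\ref{thm:point} becomes false if the Einstein
condition is omitted.
\end{remark}

\section{Symmetric spaces}
\label{sec:sym}

\noindent
The component of $\nabla R$ in $\cD_Y$ cannot be heard at one point. We will
control it by a Weitzenb\"ock formula, and for this we need two further audible
invariants.

\begin{proposition}
\label{prop:ricci}
The eigenvalues of $\Ric_p$ and the number $\<\mathring R\Ric,\Ric\>_p$ are
audible.
\end{proposition}

\begin{proof}
On $\cH_1\cong\R^n$ the operator $P_1\psi P_1$ equals $\frac2{n+2}\Ric_0$. By
\eqref{eq:V2},
$$Q_1=\tfrac13\Ric+\tfrac n{3(n+2)}\Ric_0 ,$$
which proves the first statement. Let $W$ be the Weyl tensor at~$p$, and put
$\omega=\<\mathring W\Ric_0,\Ric_0\>$. The difference
$\<\mathring R\Ric,\Ric\>-\omega$ depends only on the eigenvalues of $\Ric$. So
it remains to show that $\omega$ is audible.

Let $D=P_k\psi P_k$. Since $q(R)$ commutes with $P_k$,
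$$\tr_k(Q_k^3)=\tfrac1{27}\tr_k\bigl(q(R)^3\bigr)
+\tfrac n{18}\tr_k\bigl(q(R)^2\psi\bigr)
+\tfrac{n^2}{36}\tr_k\bigl(q(R)D^2\bigr)+\tfrac{n^3}{216}\tr_k(D^3).$$
The first two terms are polynomials in $\lambda_k$ which vanish at
$\lambda_0=0$. The last term and $\tr_k(q(R-W)D^2)$ depend only on $k$ and the
eigenvalues of $\Ric$. Hence there is a polynomial $P$ such that
\begin{equation}
\label{eq:aud}
P(\lambda_k)+\tr_k\bigl(q(W)D^2\bigr)/\lambda_k
\end{equation}
is audible for each $k\ge1$.

Put $B=[\Delta,[\Delta,\psi]]-8[\Delta,\psi]$. The polynomial $X^2-8X$ takes the
value $16(\nu^2-1)$ at both points $X=\lambda_{k\pm2}-\lambda_k$. Substituting
$X=\Delta-\lambda_k$, we obtain $D=\bigl(\psi-\frac B{16(\nu^2-1)}\bigr)P_k$.
Therefore
$$(\nu^2-1)\tr_k\bigl(q(W)D^2\bigr)
=(\nu^2-1)\tr_k\bigl(q(W)\psi^2\bigr)-\tfrac1{16}\tr_k\bigl(q(W)\psi B\bigr).$$
The operator $B$ has order two, with symbol
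$-4\Hess\psi(\xi,\xi)=-8(\psi(\xi)-\psi(u))$ for $|\xi|=1$. By
Lemma~\ref{lem:avg}, the right hand side is a polynomial in $\lambda_k$ of degree
at most two. It vanishes for $k=0,1$, because $q(W)$ vanishes on
$\cH_0\oplus\cH_1$. So it is a multiple of~$\pi_k$. As $\Tr W_u=0$, its leading
coefficient is the mean value of $\frac12W(u,\xi,u,\xi)\psi(u)\psi(\xi)$.
Averaging first over $\xi\perp u$ and then over $u$, we find this to be
$$\frac1{(n-1)(n+1)}\int\psi(u)\,(\mathring W\Ric_0)(u,u)
=\frac{2\omega}{(n-1)n(n+1)(n+2)}.$$
Since $\nu^2-1=\lambda_k+\frac{n(n-4)}4$, the expression \eqref{eq:aud} is the
value at $\lambda=\lambda_k$ of the rational function
$$P(\lambda)+\frac{2\omega}{(n-1)n(n+1)(n+2)}\cdot
\frac{\lambda-n+1}{\lambda+n(n-4)/4}.$$
The last fraction has residue $-(n^2-4)/4\ne0$. Hence $\omega$ is audible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
\emph{Local symmetry.}
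By Proposition~\ref{prop:ricci}, the Ricci eigenvalues of $M$ are constant. By
Proposition~\ref{prop:two}, $\nabla R=T_Y\in\cD_Y$ at each point. The cubic form
$(\nabla_u\Ric)(u,u)=\Tr h_{T_Y}=2\Div Y$ then lies in~$\cH_1$. This means that
the symmetrization of $\nabla\Ric$ is determined by its trace. That trace is a
multiple of $d\scal=0$. Thus
$$\nabla_a\Ric_{ij}+\nabla_i\Ric_{ja}+\nabla_j\Ric_{ai}=0$$
on all of $M$, a condition studied by Gray~\cite{Gr}. Since $\Ric$ is
divergence-free, the Ricci identity gives
$\sum_a\nabla_a\nabla_i\Ric_{ja}=(\Ric^2-\mathring R\Ric)_{ij}$. As $|\Ric|^2$ is
constant, we obtain
$$|\nabla\Ric|^2=-\sum_a\<\nabla_a\nabla_a\Ric,\Ric\>
=2\bigl(\Tr(\Ric^3)-\<\mathring R\Ric,\Ric\>\bigr).$$
The same identity holds on $M_0$, where the left hand side vanishes. The right
hand side is audible by Proposition~\ref{prop:ricci}. Hence $\nabla\Ric=0$
on~$M$. Therefore $\nabla R\in\ker\delta\cap\cD_Y=0$.

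\smallskip
\emph{The isometry type.}
Let $M_0$ be flat or irreducible. Then $M$ and $M_0$ are Einstein with the same
constant~$C$, and $Q_k=\frac13q(R)$. If $C=0$, both are flat. Otherwise we may
take both to be simply connected symmetric spaces without flat factor. Passing
to the dual spaces changes the sign of~$R$, so we may describe them in their
compact form, with $C>0$. We collect three invariants which they share.

(a) The curvature operator is nonnegative, and its image is the holonomy
algebra. By \eqref{eq:q}, $\ker Q_k$ consists of the holonomy invariant elements
of~$\cH_k$. Chevalley's theorems \cite{He2} give
$$(1-s^2)^{-1}\sum_k\dim(\ker Q_k)\,s^k=\prod_{i=1}^\ell(1-s^{d_i})^{-1},$$
where $\ell$ is the rank and the $d_i$ are the degrees of the Weyl group of the
restricted root system. The number of $d_i$ equal to~$2$ is the number of
irreducible factors, and an irreducible Weyl group is determined by its degrees.
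So $M$ is irreducible and has the same Weyl group as~$M_0$.

(b) By Lemma~\ref{lem:avg}, the leading coefficient of $\tr_k(q(R)^j)$ is the
$j$-th moment of the sectional curvature. Letting $j\to\infty$, we see that the
spaces have the same maximal sectional curvature $K_{\max}$. This is the squared
length of a longest restricted root. We put $\kappa=2C/K_{\max}$.

(c) The volumes of small geodesic spheres agree along a sequence of radii, by
Weyl's law. After division by $r^{n-1}$ they are entire functions of~$r$, and
duality replaces $r$ by~$ir$. So the noncompact forms have the same volume
entropy $\varepsilon=|\sum_{\alpha>0}m_\alpha\alpha|$, where the $m_\alpha$ are
the multiplicities of the restricted roots.

We now use the classification \cite[Chapter~X]{He1}; the scale is fixed by~$C$.
In rank one, $\kappa=2(n-1)$ for the sphere and $\kappa=(n-1+3d)/2$, $d=1,3,7$,
for the projective spaces, so $n$ and $\kappa$ determine the space. For the Weyl
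groups $A_\ell$ $(\ell\ge2)$, $D_\ell$, $E_\ell$, $G_2$, all roots have the same
multiplicity, and $n$ determines the space. For $F_4$ the five spaces have
dimensions $28,40,52,64,112$.

There remains the Weyl group $B_\ell$, $\ell\ge2$. Let $a,b,c$ be the
multiplicities of $e_i\pm e_j$, $e_i$, $2e_i$, and scale so that the $e_i$ are
orthonormal. Then $n/\ell=1+(\ell-1)a+b+c$ and $C=2(\ell-1)a+b+4c$, while
$K_{\max}=2$ if $c=0$ and $K_{\max}=4$ otherwise. The possibilities are:
$$\begin{array}{l|c|c|c}
&(a,b,c)&n/\ell&\kappa-n/\ell\\ \hline
\mathrm{BDI}(m),\ m>\ell&(1,m-\ell,0)&m&\ell-2\\
\mathrm{AIII}(m),\ m\ge\ell&(2,2(m-\ell),1)&2m&\ell-m\\
\mathrm{CII}(m),\ m\ge\ell&(4,4(m-\ell),3)&4m&2(\ell-m+1)\\
\mathrm{CI}&(1,0,1)&\ell+1&0\\
\mathrm{DIII}&(4,0,1)&4\ell-2&0\\
\mathrm{DIII}&(4,4,1)&4\ell+2&-2\\
\mathrm{Spin}(2\ell+1)&(2,2,0)&2\ell+1&2\ell-3\\
\mathrm{Sp}(\ell)&(2,0,2)&2\ell+1&1\\
\mathrm{EIII},\ \ell=2&(6,8,1)&16&-4\\
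\mathrm{EVII},\ \ell=3&(8,0,1)&18&0
\end{array}$$
For fixed $\ell$, the last two columns agree for two different rows in exactly
seven cases. Four of them occur for $\ell=2$ and are the classical isomorphisms
$\mathrm{BDI}(3)=\mathrm{CI}$, $\mathrm{BDI}(4)=\mathrm{AIII}(2)$,
$\mathrm{BDI}(6)=\mathrm{DIII}$, and $\mathrm{Spin}(5)=\mathrm{Sp}(2)$. The other
three are separated by the scale invariant quantity
$\varepsilon^2/K_{\max}=\sum_{i=1}^\ell(2a(\ell-i)+b+2c)^2/K_{\max}$, whose
values are
$$\begin{array}{lll}
\ell=2:&122\text{ for }\mathrm{BDI}(12),&106\text{ for }\mathrm{CII}(3);\\
\ell=3:&58\text{ for }\mathrm{BDI}(7),&56\text{ for }\mathrm{Sp}(3);\\
\ell=4:&460\text{ for }\mathrm{BDI}(16),&404\text{ for }\mathrm{CII}(4).
\end{array}$$
This completes the proof.
\end{proof}

\section{A single center and a single radius}
\label{sec:rankone}

\noindent
Let $M_0$ be a rank one symmetric space of nonconstant curvature. After scaling,
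its Jacobi operators are $\pm(g_0+3K^0_u)$. Here $K^0$ is an algebraic curvature
tensor, and $K^0_u$ is the orthogonal projection onto the vertical space of a
Hopf fibration of $\Sigma$ with fibers of dimension $d\in\{1,3,7\}$. The operator
$q(K^0)$ is the vertical Laplacian~\cite{BB}. Restricting polynomials to the
fibers, one sees that its eigenvalues on $\cH_k$ are among the numbers
\begin{equation}
\label{eq:vert}
j(j+d-1),\qquad 0\le j\le k,\quad j\equiv k\bmod2 .
\end{equation}
The Laplacians of the geodesic spheres of $M_0$ are linear combinations of
$\Delta$ and $q(K^0)$; their full spectra can be found in~\cite{BLP}. We will
recognize $K^0$ by the following lemma.

\begin{lemma}
\label{lem:hopf}
Let $K$ be an algebraic curvature tensor with Ricci operator $d\Id$, such that
$q(K)$ has only the eigenvalues $0$ and $2(d+1)$ on~$\cH_2$. Then for each
$u\in\Sigma$ the eigenvalues of $K_u$ are at most~$1$, and
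$\Tr K_u=\Tr K_u^2=d$. If, in addition, each $K_u$ is a projection, then $K$ is
congruent to $K^0$ under~$O(n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:qH2}, and since $\mathring K\Id=d\Id$, the operator $\mathring K$
has only the eigenvalues $d$ and~$-1$. So $\mathring K=(d+1)\Pi-1$ with an
orthogonal projection~$\Pi$, and $\mathring K^2=(d-1)\mathring K+d$. As
$K_uu=0$, it follows that
$\Tr K_u^2=\<\mathring K^2(u\otimes u),u\otimes u\>=d$.

Consider the map $\Phi(u)=K_u+u\otimes u=(d+1)\Pi(u\otimes u)$ on~$\Sigma$. For
$X\perp u$, the matrix $B=\frac12(u\otimes X+X\otimes u)$ satisfies
$|B|^2=\frac12|X|^2$ and $\<\mathring KB,B\>=-\frac12\<K_uX,X\>$. Hence
\begin{equation}
\label{eq:dPhi}
|\Phi_*X|^2=4(d+1)^2|\Pi B|^2=2(d+1)\bigl(|X|^2-\<K_uX,X\>\bigr).
\end{equation}
This shows that $K_u\le1$.

Suppose that each $K_u$ is a projection. Then $\Phi(u)$ is the projection onto a
$(d+1)$-dimensional subspace $E_u$ containing~$u$. By \eqref{eq:dPhi}, $\Phi$ has
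constant rank $n-1-d$. So its level set through $u$ is a closed $d$-dimensional
submanifold. It lies in $E_u\cap\Sigma$ and therefore equals this great sphere.
Again by \eqref{eq:dPhi}, $\Phi$ is, up to scale, a Riemannian submersion onto
its image, with vertical projections~$K_u$. By the theorem of
Escobales~\cite{Es} and Ranjan~\cite{Ra}, every Riemannian submersion of a round
sphere with connected totally geodesic fibers is congruent to a Hopf fibration.
Finally, a curvature tensor is determined by its Jacobi operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Both manifolds are Einstein, so their operators $q(R)=3Q_k$ have the same
spectrum on each~$\cH_k$. If $M_0$ has constant curvature~$c$, this gives
$q(R)=c\Delta$, so $R_p$ has constant curvature~$c$. Otherwise, define $K$ by
$R_u=\pm(g_0+3K_u)$ at~$p$, with the same sign as for~$M_0$. Then $q(K)$ and
$q(K^0)$ have the same spectrum on each~$\cH_k$. In particular $q(K)\ge0$, so its
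symbol is nonnegative, that is, $K_u\ge0$. By Lemma~\ref{lem:hopf} we also have
$K_u\le1$ and $\Tr K_u=\Tr K_u^2$. So each $K_u$ is a projection, and $K$ is
congruent to~$K^0$. In both cases we can choose normal coordinates in which the
metrics $g$ of $M$ and $g^0$ of $M_0$ agree up to order two.

Suppose that their Taylor series differ. Then $g-g^0=H+O(|x|^{m+1})$, where
$H\ne0$ is a homogeneous polynomial of degree $m\ge3$, and $H(x)x=0$ by the Gauss
lemma. The terms of degree $m-2$ in the Einstein equations give, with summation
over~$a$,
$$-\partial_a\partial_aH_{ij}-\partial_i\partial_jH_{aa}
+\partial_i\partial_aH_{aj}+\partial_j\partial_aH_{ai}=0 .$$
Contracting with $x_ix_j$ yields $m(m+1)H_{aa}=0$. Contracting with $x_i$ then
yields $m\,\partial_aH_{aj}=0$. Hence each $H_{ij}$ is harmonic, so that
$H_{ij}\in\cH_m$, and $h=H|_\Sigma$ is trace-free and divergence-free. The
operator $V=V(h)=\<h,\Hess(\,\cdot\,)\>$ annihilates $\cH_0\oplus\cH_1$, and
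\begin{equation}
\label{eq:VH}
V(u_iu_j)=2H_{ij}.
\end{equation}

Let $A_r$ and $A^0_r$ be the operators of Section~\ref{sec:clusters} for $M$
and~$M_0$. Then $U_r:=A_r-A^0_r=r^mV+O(r^{m+1})$. The operator
$A_r^0=\Delta+O(r^2)$ preserves each $\cH_k$, so $\cH_k$ is the spectral subspace
of its $k$-th cluster. By second order perturbation theory about~$A^0_r$, the
means of the $k$-th clusters of $A_r$ and $A^0_r$ differ by
$$\tr_kU_r+r^{2m}E_h(k)+O(r^{2m+1}).$$
This vanishes along our sequence of radii, and so
$E_h(k)=-\lim r^{-2m}\tr_kU_r$ along that sequence. By Lemma~\ref{lem:avg},
$\tr_kU_r$ is an affine function of~$\lambda_k$. Hence so is $E_h(k)$. Since
$E_h(0)=E_h(1)=0$, we conclude that $E_h(2)=0$.

In the sum \eqref{eq:E} for $E_h(2)$, the terms with $l=0,1$ vanish and all
others are nonpositive. Therefore $V\cH_2\subset\cH_2$. Now \eqref{eq:VH} gives
$H_{ij}\in\cH_2\cap\cH_m=0$, a contradiction.

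So the Taylor series of $g$ and $g^0$ coincide. Einstein metrics are analytic in
normal coordinates~\cite{DK}. Hence $g=g^0$ near~$p$, and by analyticity and
connectedness $M$ is everywhere locally isometric to~$M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Put $v(s)=\sinh^{n-1}s\,\cosh^ds$, $\eta=v'/v$, and $z=\tanh^2r$. Identify
$S_s(p)$ with $\Sigma$ by the exponential map, and let $G_s$ be the inverse of
its metric, viewed as an endomorphism field on~$\Sigma$. By hypothesis
$\det G_s=v(s)^{-2}$, and the mean curvature of $S_s(p)$ is~$\eta(s)$. The
Laplacian of $S_s(p)$ is $\Delta_s=-\Div(G_s\nabla\,\cdot\,)$, which is
self-adjoint on $L^2(\Sigma)$. A superscript $0$ will refer to~$M_0$. There we
have
$$\sinh^2r\cdot G^0_r=g_0-zK^0_u,\qquad
\sinh^2r\cdot\Delta_r^0=\Delta-z\,q(K^0).$$

\emph{Step 1: The Laplacian $\Delta_r$ preserves $\cH_2$.}
The distance function $\rho(p',x)$ of a harmonic space satisfies
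$-\Delta_x\rho=\eta(\rho)$ for every center~$p'$. Differentiate this with respect
to $p'$ at~$p$. The derivatives of $\rho$ are the functions $-u_a$, which are
constant along radial geodesics. We obtain the well-known formula
$\Delta_su_a=-\eta'(s)u_a$. The product rule gives
\begin{equation}
\label{eq:G}
(G_s)_{ab}=-\eta'(s)u_au_b-\tfrac12\Delta_s(u_au_b),\qquad\text{hence}\quad
\Tr G_s=-\eta'(s).
\end{equation}
By Lemma~\ref{lem:avg},
$$\tr_k\Delta_r=-\frac{\eta'(r)}{n-1}\lambda_k=\tr_k\Delta^0_r .$$

Let $\cP=\cH_0\oplus\cH_1\oplus\cH_2$, which has dimension $N=n(n+3)/2$. On $\cP$
the eigenvalues of $\Delta-z\,q(K^0)$ are at most $\lambda_2=2n$. On $\cH_k$ with
$k\ge3$ they are, by \eqref{eq:vert} and \eqref{eq:range}, at least
$$k\bigl((1-z)k+n-2-z(d-1)\bigr)\ge3(n+1)-3z(d+2)\ge2n .$$
So $\cP$ carries the first $N$ eigenvalues of~$\Delta_r^0$. By the hypothesis of
the theorem, the trace of the compression of $\Delta_r$ to $\cP$ therefore equals
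the sum of the first $N$ eigenvalues of~$\Delta_r$. This is the case of equality
in Ky Fan's minimum principle~\cite{Fa}, and it forces $\cP$ to be spanned by
eigenfunctions for these eigenvalues. On $\cH_0\oplus\cH_1$ the operators
$\Delta_r$ and $\Delta_r^0$ coincide. It follows that $\Delta_r$ preserves
$\cH_2$ and has the same spectrum there as~$\Delta^0_r$.

\smallskip
\emph{Step 2: The metric of $S_r(p)$.}
By Step~1 and \eqref{eq:G}, the entries of $G_r$ lie in $\cH_0\oplus\cH_2$. So
$G_r$ extends to a homogeneous quadratic matrix function $G(x)$ with $G(x)x=0$.
Any such function is the Jacobi operator of an algebraic curvature tensor,
namely that of the metric $\Id-\frac13G(x)$ at the origin. Hence
$$\sinh^2r\cdot G_r=g_0-zK_u$$
for an algebraic curvature tensor~$K$. By \eqref{eq:G} and Step~1, $K$ satisfies
the first hypotheses of Lemma~\ref{lem:hopf}. Using also $\det G_r=\det G_r^0$,
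we see that the eigenvalues $x_i$ of $K_u$ satisfy
$$x_i\le1,\qquad\sum x_i=\sum x_i^2=d,\qquad\sum f(x_i)=d\,f(1),$$
where $f(x)=\log(1-zx)$. Let $P$ be the quadratic polynomial which agrees with
$f$ to first order at~$0$ and has $P(1)=f(1)$. As $P(0)=0$, we have
$\sum P(x_i)=d\,P(1)=\sum f(x_i)$. On the other hand, for $x\le1$ the
interpolation error is $f(x)-P(x)=\frac16f'''(y)\,x^2(x-1)$ with some $y\le1$,
and $f'''(y)<0$. So $f(x)\ge P(x)$, with equality only for $x\in\{0,1\}$. Thus
each $K_u$ is a projection. By Lemma~\ref{lem:hopf} we may assume, after an
orthogonal transformation, that $G_r=G_r^0$.

\smallskip
\emph{Step 3: The ambient metric.}
Let $\sigma_s$ be the shape operator of $S_s(p)$, so that
$\partial_sG_s=-2\sigma_sG_s$. The Einstein constant $C$ of $M$ is determined
by~$v$, so it equals that of~$M_0$. From the Riccati equation and \eqref{eq:G} we
get
$$\Tr\sigma_r=\eta(r),\qquad\Tr(\sigma_r^2)=-\eta'(r)-C,\qquad
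\Tr(\sigma_rG_r)=\tfrac12\eta''(r).$$
The same equations hold for~$\sigma^0_r$, which is a linear combination of the
identity and $G_r^0=G_r$. Hence
$\Tr(\sigma_r\sigma_r^0)=\Tr((\sigma^0_r)^2)=\Tr(\sigma_r^2)$, that is,
$\Tr((\sigma_r-\sigma_r^0)^2)=0$. Both operators are self-adjoint for the same
metric, so $\sigma_r=\sigma_r^0$.

In an Einstein manifold, the Gauss and Riccati equations combine to
$$\partial_s\sigma_s=\Ric^{S_s(p)}-C\Id-(\Tr\sigma_s)\sigma_s .$$
Together with $\partial_sG_s=-2\sigma_sG_s$, this determines all $s$-derivatives
of $G_s$ at $s=r$ from $G_r$ and~$\sigma_r$. By analyticity~\cite{DK},
$G_s=G_s^0$ for all $s\in(0,r]$. So the ball of radius $r$ about $p$ is isometric
to a ball in~$M_0$. By analyticity again, $M$ is locally isometric to~$M_0$.
\end{proof}

\end{document}
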